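\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Linear transforms of Brownian motion\\ with a prescribed orthogonal complement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
{\small\sc ABSTRACT}\\
\vspace{4mm}
\begin{minipage}{12.5cm}
Given an arbitrary sequence of locally square-integrable functions, we look for a transform of Brownian motion which is again a Brownian motion and loses exactly the Wiener integrals of these functions. We prove that such a transform exists and is a semimartingale in the original filtration if and only if an explicit sequence, built from the Gram matrices, is locally uniformly integrable. Its kernel is then explicit and unique up to a sign function. This extends a theorem of Alili and Wu from real powers and homogeneous transforms to all sequences and all linear transforms. We also characterize existence without the semimartingale requirement, and show that the direct analogues of the M\"untz criteria are false in general. For real powers, we show that the condition of Alili and Wu is necessary even for nonlinear transforms.
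\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction}

Since the work of L\'evy \cite{Levy}, it has been known that an adapted linear transform can preserve Wiener measure and still lose information. The basic example is $B_t-\int_0^t s^{-1}B_s\,ds$, whose past at time $t$ misses exactly $B_t$, see \cite{JY90}. Such transforms occur in the study of noncanonical representations, generalized bridges and enlargements of filtrations (\cite{AW09}, \cite{CMJ}, \cite{FWY}, \cite{HHM97}). In this paper we determine which Gaussian spaces can be lost in this way.

We first describe the problem. Let $B$ be a standard Brownian motion with completed filtration $(\cF^B_t)$. The word \emph{semimartingale} always refers to this filtration, whereas \emph{Brownian motion}, without mention of a filtration, refers only to the law. For a process $X$, let $H_t(X)$ be the closed linear span of $\{X_s,\ s\le t\}$. Take any sequence $f=(f_1,f_2,\dots)$ of real functions which are square-integrable on each $[0,t]$, and set
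\[
G_t=\overline{\rm Span}\Big\{\int_0^t f_j(s)\,dB_s,\ j\ge1\Big\}.
\]
An \emph{$f$-transform} is a Brownian motion $X$ for which we have the orthogonal decomposition
\begin{equation}\label{dec}
H_t(B)=H_t(X)\oplus G_t,\qquad t>0.
\end{equation}
No particular form is imposed on its kernel. Such a process generates the filtration $\cN_t=\sigma(H_t(B)\ominus G_t)$, which is that of the generalized bridges $(B_u-\E[B_u\,|\,G_t],\ u\le t)$. All $\sigma$-fields are completed.

Hibino, Hitsuda and Muraoka \cite{HHM97} constructed $f$-transforms for finite families with invertible Gram matrices. Examples with an infinite dimensional complement appear in (\cite{EO}, \cite{HHM00}, \cite{HM}). The closest result to ours is due to Alili and Wu \cite[Theorems 3.1 and 3.2]{AW}. They take $f_j(s)=s^{\lambda_j}$, with distinct reals $\lambda_j$ such that $p_j=\lambda_j+\frac12>0$, and consider homogeneous transforms $\int_0^t\rho(t/s)\,dB_s$. They prove that an $f$-transform of this form exists if and only if the M\"untz--Sz\'asz condition
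\begin{equation}\label{MS}
\sum_j \frac{p_j}{1+p_j^2}<\infty
\end{equation}
holds, and that a semimartingale one exists if and only if $\sum p_j<\infty$. The proofs go through stationary processes and Blaschke products, and so rest on scale invariance.

Our criterion needs no such structure. Let $\ff_n=(f_1,\dots,f_n)^*$, where $*$ denotes transposition. Let $\alpha_n(t)$ be the inverse of the Gram matrix $m_n(t)=\int_0^t\ff_n\ff_n^*\,ds$, taken in the Moore--Penrose sense when that matrix is singular. Put $k_n(t,s)=\ff_n^*(t)\alpha_n(t)\ff_n(s)\one_{s\le t}$ and
\[
\kappa_n(t)=\int_0^t k_n(t,s)^2\,ds,\qquad
\gamma_n(t)=\int_0^t\Big(\int_u^t k_n(t,s)\,ds\Big)^2du .
\]
The main result, Theorem \ref{main}, is that \emph{a semimartingale $f$-transform exists if and only if}
\begin{equation}\label{C}
(\sqrt{\kappa_n}+\gamma_n)_{n\ge1}\ \text{ is uniformly integrable on every }[0,t].
\end{equation}
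The kernels $k_n$ then converge to a kernel $k$, and the transform is
\begin{equation}\label{Volterra}
T(B)_t=B_t-\int_0^t ds\int_0^s k(s,v)\,dB_v .
\end{equation}
The same condition decides whether $(\cN_t)$ is generated by any semimartingale Brownian motion, linear in $B$ or not.

The two terms in (\ref{C}) have separate roles. The sequence $\kappa_n$ increases to a limit $\kappa$, so the condition on the first term reads
\begin{equation}\label{I}
\int_0^t\sqrt{\kappa(s)}\,ds<\infty,\qquad t>0.
\end{equation}
It governs the semimartingale property. The condition on $\gamma_n$ says that nothing more than $G_t$ is lost. It holds automatically when
\begin{equation}\label{L}
\text{for every $t>0$ there is $s<t$ such that }\int_s^t\kappa(u)\,du<\infty .
\end{equation}
For powers we have $\kappa(t)=2t^{-1}\sum p_j$. This recovers the semimartingale theorem of \cite{AW} and explains why a single condition suffices there.

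The M\"untz case suggests two simpler statements: that an $f$-transform exists whenever $f$ is incomplete in every $L^2[0,t]$, and that a semimartingale one exists whenever (\ref{I}) holds. We prove both when (\ref{dec}) is weakened to orthogonality, and disprove both for (\ref{dec}) itself. In fact, under (\ref{I}) the additional loss can be an arbitrary right-continuous chain of Hilbert spaces starting from $\{0\}$ (Theorem \ref{universal}). Moreover, among conditions on an a.e.\ finite $\kappa$ alone, (\ref{L}) is the weakest one that excludes such a loss (Theorem \ref{sharp}).

Several ingredients come from earlier work. The kernels $k_n$ are those of \cite{HHM97}, and their link with reproducing kernels is in \cite{AW09}. Condition (\ref{I}) is a standing assumption on Volterra kernels in \cite{FWY}. After time reversal, (\ref{Volterra}) becomes the decomposition of a Brownian motion under an initial Gaussian enlargement, and integrability criteria of the type (\ref{I}) for that problem go back to Chaleyat-Maurel and Jeulin \cite{CMJ}. Our contribution is the exact criterion for (\ref{dec}), its necessity for transforms of unspecified form, and the sharpness results.

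\section{Gaussian spaces and transforms}

We regard $L^2[0,t]$ as a subspace of $L^2(\R_+)$, write $\langle g,h\rangle=\int gh$ and set $B(g)=\int g\,dB$. Let $M_{n,t}$ be the span of $f_1,\dots,f_n$ restricted to $[0,t]$, and let $M_t$ be the closure of $\bigcup_nM_{n,t}$. Their orthogonal complements in $L^2[0,t]$ are denoted by $N_{n,t}$ and $N_t$, and the projections onto these by $Q_{n,t}$ and $Q_t$. For a locally square-integrable $g$, $Q_tg$ means $Q_t(g\one_{[0,t]})$. Thus $G_t=B(M_t)$, and (\ref{dec}) means that $H_t(X)=B(N_t)$. We have $Q_{n,t}\to Q_t$ strongly, and
\[
N_s=N_t\cap L^2[0,s],\qquad s\le t.
\]
In particular $(N_t)$ is increasing and right-continuous, and so is each $(N_{n,t})$. Finite families are included by adding zero functions. We write $k_{n,t}=k_n(t,\cdot)$ and $K_ng(t)=\langle k_{n,t},g\rangle$.

For invertible Gram matrices, the following lemma is essentially contained in \cite{HHM97} and \cite{AW09}.

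\begin{Lemma}\label{finite}
For a.e.\ $t$, $k_{n,t}$ is the unique element of $M_{n,t}$ such that $\langle k_{n,t},f_j\rangle=f_j(t)$ for $j\le n$. Moreover, for $g\in L^2(\R_+)$ and all $t\ge0$,
\begin{equation}\label{energy}
\|Q_{n,t}g\|^2=\int_0^t(g-K_ng)^2\,ds .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{finite}]
The null space of $m_n(t)$ consists of the vectors $c$ such that $c^*\ff_n=0$ a.e.\ on $[0,t]$. It is nonincreasing and left-continuous in $t$. Hence it is constant on each of finitely many intervals $(0,t_1],(t_1,t_2],\dots,(t_q,\infty)$. For a.e.\ $t$ in one of them, $\ff_n(t)$ is orthogonal to this null space, so $m_n(t)\alpha_n(t)\ff_n(t)=\ff_n(t)$. This gives the first assertion.

On the same interval, $\alpha_n$ is the inverse of $m_n$ on a fixed subspace. It is therefore locally absolutely continuous, with $\alpha_n'=-\alpha_n\ff_n\ff_n^*\alpha_n$. With $y(t)=\int_0^t\ff_ng$, we have $\|Q_{n,t}g\|^2=\int_0^tg^2-y^*(t)\alpha_n(t)y(t)$. The derivative of this expression is
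\[
g^2-2g\,\ff_n^*\alpha_ny+(\ff_n^*\alpha_ny)^2=(g-K_ng)^2 .
\]
Since $t\mapsto\|Q_{n,t}g\|^2$ is right-continuous at $0,t_1,\dots,t_q$, integration yields (\ref{energy}).
\end{proof}

By the lemma, for a.e.\ $t$ and all $l\le n$, $k_{l,t}$ is the projection of $k_{n,t}$ onto $M_{l,t}$. Hence $\|k_{n,t}-k_{l,t}\|^2=\kappa_n(t)-\kappa_l(t)$, and $\kappa_n(t)$ increases to
\begin{equation}\label{extremal}
\kappa(t)=\sup\Big\{p(t)^2:\ p\in{\rm Span}\{f_j\},\ \int_0^tp^2\le1\Big\}.
\end{equation}
This is the reciprocal of the Christoffel function of the system at the endpoint $t$. When $m_n$ is invertible, Jacobi's formula gives
\begin{equation}\label{det}
\kappa_n=\ff_n^*\alpha_n\ff_n=(\log\det m_n)'\quad\text{a.e.}
\end{equation}

Suppose that $\kappa<\infty$ a.e. Then, for a.e.\ $t$, $k_{n,t}$ converges in $L^2$ to some $k_t=k(t,\cdot)\in M_t$, with $\|k_t\|^2=\kappa(t)$ and $\langle k_t,f_j\rangle=f_j(t)$ for all $j$. Put $Kg(t)=\langle k_t,g\rangle$. Let $\mathcal D$ be the space of $\varphi\in L^2(\R_+)$ with bounded support and $\int|\varphi|\sqrt\kappa<\infty$. It is dense in $L^2(\R_+)$.

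\begin{Theorem}\label{construction}
Assume that $\kappa<\infty$ a.e. The map
\[
V\varphi=\varphi-\int_0^\infty\varphi(s)k_s\,ds,\qquad\varphi\in\mathcal D,
\]
extends to an isometry of $L^2(\R_+)$ into itself, and
\begin{equation}\label{V}
Q_tV\varphi=V(\varphi\one_{[0,t]}),\qquad V^*g=g-Kg .
\end{equation}
The continuous version of $T(B)_t:=B(V\one_{[0,t]})$ is an $(\cN_t)$-Brownian motion. Under (\ref{I}) it is given by (\ref{Volterra}) and is a semimartingale.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{construction}]
Let $\varphi\in\mathcal D$; the integral defining $V\varphi$ is a Bochner integral. If $\varphi\in L^2[0,t]$, then $V\varphi\in L^2[0,t]$ and $\langle V\varphi,f_j\rangle=\int\varphi\,(f_j-Kf_j)=0$, so $V\varphi\in N_t$. If $\varphi$ vanishes on $[0,t]$, then $V\varphi\perp N_t$, because $k_s\perp N_s\supset N_t$ for $s\ge t$. This proves the first identity in (\ref{V}) on $\mathcal D$.

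Now partition a bounded interval carrying $\varphi$ into intervals $I_i$. By that identity the vectors $V(\varphi\one_{I_i})$ are orthogonal. The triangle inequality in $\ell^2$ gives
\[
\big|\,\|V\varphi\|-\|\varphi\|\,\big|^2\le\sum_i\Big(\int_{I_i}|\varphi|\sqrt\kappa\Big)^2 ,
\]
and the right side tends to $0$ with the mesh. Thus $V$ extends to an isometry, for which the first identity persists. The second follows from $\langle V\varphi,g\rangle=\int\varphi\,(g-Kg)$ for $\varphi\in\mathcal D$.

Since $V$ is an isometry, $T(B)$ is a Brownian motion. It is an $(\cN_t)$-Brownian motion because $V\one_{(s,t]}\in N_t\ominus N_s$. Under (\ref{I}) we have $\one_{[0,t]}\in\mathcal D$, which gives (\ref{Volterra}), and $\E\int_0^t|B(k_s)|\,ds\le\int_0^t\sqrt\kappa<\infty$.
\end{proof}

We have $H_t(T(B))=B(VL^2[0,t])$. Therefore
\[
H_t(B)=H_t(T(B))\oplus G_t\oplus B(R_t),\qquad\text{where }R_t:=N_t\ominus VL^2[0,t].
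\]
We call $R_t$ the \emph{defect} and denote by $P_t$ the projection onto it. From (\ref{energy}) and (\ref{V}) we obtain, for $g\in L^2(\R_+)$,
\begin{equation}\label{defect}
\|P_tg\|^2=\lim_{n\to\infty}\int_0^t(g-K_ng)^2\,ds-\int_0^t(g-Kg)^2\,ds .
\end{equation}
As $K_ng\to Kg$ a.e., the defect is exactly the loss in Fatou's lemma.

\section{Existence and the semimartingale property}

We begin with the existence problem in the case where the limiting kernel is defined.

\begin{Theorem}\label{existence}
Assume that $\kappa<\infty$ a.e. The following assertions are equivalent.
\begin{itemize}
\item[(1)] $(\gamma_n)$ is uniformly integrable on every $[0,t]$.
\item[(2)] $T(B)$ is an $f$-transform, that is, $R_t=\{0\}$ for all $t$.
\item[(3)] An $f$-transform exists.
\item[(4)] $(\cN_t)$ is generated by a real Brownian motion.
\end{itemize}
The $f$-transforms are then the processes $\int_0^\cdot\varepsilon(s)\,dT(B)_s$, where $\varepsilon$ is a deterministic Borel function with values $\pm1$.
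\end{Theorem}

\begin{proof}[Proof of Theorem \ref{existence}]
$(1)\Leftrightarrow(2)$ Fix $t$, and put
\[
\beta_n(s)=\int_0^s\Big(1-\int_u^sk_n(s,v)\,dv\Big)^2du .
\]
Define $\beta$ in the same way from $k$, so that $\beta_n\to\beta$ a.e. By (\ref{energy}) and Tonelli's theorem,
\begin{equation}\label{bound}
\int_0^t\beta_n\,ds=\int_0^t\|Q_{n,t}\one_{[u,t]}\|^2\,du\le t^2/2 .
\end{equation}
Apply (\ref{defect}) to $g=\one_{[u,t]}$ and integrate in $u$. Bounded convergence gives
\[
\int_0^t\|P_t\one_{[u,t]}\|^2\,du=\lim_{n\to\infty}\int_0^t\beta_n\,ds-\int_0^t\beta\,ds .
\]
The functions $\one_{[u,t]}$ depend continuously on $u$ and are total in $L^2[0,t]$, so the left side vanishes if and only if $R_t=\{0\}$. By the theorems of Scheff\'e and Vitali, the right side vanishes if and only if $(\beta_n)$ is uniformly integrable on $[0,t]$. Since
\begin{equation}\label{compare}
\big|\sqrt{\beta_n(s)}-\sqrt{\gamma_n(s)}\big|\le\sqrt s,
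\end{equation}
this is equivalent to the uniform integrability of $(\gamma_n)$.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

$(4)\Rightarrow(2)$ Let $Y$ generate $(\cN_t)$, and write $X=T(B)$. By It\^o's representation theorem, $X=\int h\,dY$ with $h^2=1$, whence $Y=\int h\,dX$. Consequently every centered variable in $L^2(\cN_t)$ is a stochastic integral with respect to $X$. It thus lies in the closed span of the variables $\eta(X_s-X_r)$, where $r<s\le t$ and $\eta$ is bounded and $\cN_r$-measurable.

Let $g\in R_t$. The pair $(B(g-Q_rg),X_s-X_r)$ is independent of $\cN_r$, while $B(Q_rg)$ is $\cN_r$-measurable. Hence
\[
\E[B(g)\,\eta\,(X_s-X_r)]=\E[\eta]\,\langle g-Q_rg,V\one_{(r,s]}\rangle=0 .
\]
It follows that $g=0$.

Finally, any $f$-transform $Y$ is an $(\cN_t)$-martingale with $Y_t\in H_t(X)$. It is therefore of the form $\int\varepsilon\,dX$ with $\varepsilon$ deterministic, and $\E Y_t^2=t$ forces $\varepsilon^2=1$ a.e. The converse is clear.
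\end{proof}

Next we show that (\ref{I}) is necessary for the semimartingale property. We assume neither that $\kappa$ is finite nor that the process is linear in $B$. The last step of the proof uses the idea of Jeulin's lemma \cite{Jeulin}.

\begin{Theorem}\label{semi}
There is a Brownian motion which is adapted to $(\cN_t)$ and is a semimartingale if and only if (\ref{I}) holds.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{semi}]
Sufficiency is part of Theorem \ref{construction}. Conversely, let $Y$ be such a process. Write $Y=\int h\,dB+A$, where $A$ is continuous and of finite variation. Since $[Y]_t=t$, we have $h^2=1$. Fix $t$, and choose $c<\infty$ such that the event $\Omega_0=\{\int_0^t|dA|\le c\}$ has probability at least $1/2$.

Fix $n$, and let $\cN^n_s=\sigma(B(N_{n,s}))$, which contains $\cN_s$. For $u\le s$, write
\begin{equation}\label{bridge}
B_u=b^s_u+\Big(\int_0^u\ff_n\,dv\Big)^*\alpha_n(s)\int_0^s\ff_n\,dB .
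\end{equation}
Here $b^s_u=B(Q_{n,s}\one_{[0,u]})$ is $\cN^n_s$-measurable, and the second term is absolutely continuous in $u$. The covariation $[Y,B]_s=\int_0^sh\,du$ is therefore the limit in probability of the sums $\sum\Delta Y\,\Delta b^s$ over partitions of $[0,s]$. In particular it is $\cN^n_s$-measurable.

By taking left derivatives of $[Y,B]$, we may choose $h$ to be $(\cN^n_s)$-predictable with values $\pm1$. Then $Z=\int h\,dY$ is $(\cN^n_s)$-adapted. Indeed, this is clear for elementary integrands and extends by the monotone class theorem. Moreover $Z=B+\tilde A$, where $\tilde A=\int h\,dA$.

Put $a_s=\liminf_{i\to\infty}i(\tilde A_s-\tilde A_{s-1/i})$, so that $\int_0^t|a_s|\,ds\le\int_0^t|dA|$. Let $s$ be a Lebesgue point of $\ff_n$. Substituting (\ref{bridge}) in $\tilde A_u=Z_u-B_u$, we find
\[
a_s=\zeta_s-B(k_{n,s}),
\]
where $\zeta_s$ is $\cN^n_s$-measurable. The variable $B(k_{n,s})$ is independent of $\cN^n_s$ and Gaussian with variance $\kappa_n(s)$. Bounding its density, we get
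\[
\mathbb P\Big(|a_s|<\tfrac14\sqrt{\kappa_n(s)}\Big)\le\frac1{2\sqrt{2\pi}}<\frac14 .
\]
Hence $\E[|a_s|\one_{\Omega_0}]\ge\sqrt{\kappa_n(s)}/16$ for a.e.\ $s$, and so $\int_0^t\sqrt{\kappa_n}\le16c$. As $c$ does not depend on $n$, (\ref{I}) follows by monotone convergence.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
For any sequence $f$ of locally square-integrable functions, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $(\sqrt{\kappa_n}+\gamma_n)$ is uniformly integrable on every $[0,t]$.
\item[(2)] There is an $f$-transform which is a semimartingale.
\item[(3)] $(\cN_t)$ is generated by a real Brownian motion, not necessarily linear in $B$, which is a semimartingale.
\end{itemize}
In this case (\ref{Volterra}) is an $f$-transform, and all others are obtained by integrating a deterministic sign function against it.
\end{Theorem}

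\begin{proof}[Proof of Theorem \ref{main}]
Since $\kappa_n$ increases to $\kappa$, assertion (1) amounts to (\ref{I}) together with the local uniform integrability of $(\gamma_n)$. Theorems \ref{construction} and \ref{existence} then give (2) and the last statement. Clearly (2) implies (3). If (3) holds, Theorem \ref{semi} gives (\ref{I}). In particular $\kappa<\infty$ a.e., and Theorem \ref{existence} gives the uniform integrability of $(\gamma_n)$.
\end{proof}

The following case, in which $\gamma_n$ need not be computed, is the most convenient in practice.

\begin{Corollary}\label{left}
Under (\ref{L}), $T(B)$ is an $f$-transform, and a semimartingale $f$-transform exists if and only if (\ref{I}) holds.
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{left}]
By (\ref{L}), the set $\{\kappa=\infty\}$ has no point of density, so it is null. Suppose that $0\ne g\in R_t$, and let $r>0$ be the smallest number such that $g\in L^2[0,r]$. Then $g\in R_r$. Choose $s<r$ with $\int_s^r\kappa<\infty$. Since $|K_ng|\le\|g\|\sqrt\kappa$, formula (\ref{defect}) and dominated convergence on $[s,r]$ give $\|P_sg\|=\|P_rg\|=\|g\|$. Thus $g\in L^2[0,s]$, contrary to the choice of $r$. The second assertion follows from Theorems \ref{construction} and \ref{semi}.
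\end{proof}

\begin{Remark}
The proof of Lemma \ref{finite} shows that every finite family satisfies (\ref{L}). For an infinite family with invertible Gram matrices, (\ref{det}) turns (\ref{L}) into the requirement that, for each $t$, the ratio $\det m_n(t)/\det m_n(s)$ be bounded in $n$ for some $s<t$.
\end{Remark}

Theorem \ref{existence} leaves out sequences such as $(s^{j^2})$, for which $\kappa=\infty$. The next proposition covers all sequences. Its second part is a concrete form of the multiplicity theory of Hida \cite{Hida} and Cram\'er, and is harder to check than (\ref{C}). For $u,v\le t$, let
\[
C_t(u,v)=t-u\vee v-\lim_{n\to\infty}\Big(\int_u^t\ff_n\Big)^*\alpha_n(t)\int_v^t\ff_n ,
\]
and let $C_t(u,v)=0$ otherwise.

\begin{Proposition}\label{general}
1) There is a Brownian motion $X$ with $H_t(X)\subset H_t(B)\ominus G_t$ for all $t$ if and only if $f$ is incomplete in $L^2[0,t]$ for every $t>0$.

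2) An $f$-transform exists if and only if the curve $t\mapsto C_t\in L^2(\R_+^2)$ is absolutely continuous on bounded intervals and its derivative is a kernel of rank exactly one for a.e.\ $t$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{general}]
1) Necessity is clear. Suppose that $N_t\ne\{0\}$ for all $t>0$. These spaces are nested and have trivial intersection, so each is infinite dimensional. Take an orthonormal basis $(\varphi_i)$ of $L^2(\R_+)$ such that each $\varphi_i$ vanishes on some $[0,\delta_i]$ with $\delta_i>0$. Choose inductively an orthonormal sequence $g_i\in N_{\delta_i}$. Then $X_t=\sum_iB(g_i)\int_0^t\varphi_i$ is a Brownian motion, and only terms with $\delta_i<t$ contribute to $X_t$.

2) We have $C_t(u,v)=\langle Q_t\one_{[u,\infty)},Q_t\one_{[v,\infty)}\rangle$. With $J\varphi=\int_0^\cdot\varphi$, the integral operator $C_t$ thus satisfies $\langle C_t\varphi,\psi\rangle=\langle Q_tJ\varphi,Q_tJ\psi\rangle$. The operator $Q_tJ$ is Hilbert--Schmidt, with dense range in $N_t$. An $f$-transform is the same as a process $B(W\one_{[0,t]})$, where $W$ is an isometry such that $WL^2[0,t]=N_t$ for all $t$.

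Given such a $W$, fix $r>0$. The operator $W^*Q_rJ$ is Hilbert--Schmidt with dense range in $L^2[0,r]$. Hence it has the form $\varphi\mapsto(s\mapsto\langle\chi_s,\varphi\rangle)$, where $\int_0^r\|\chi_s\|^2ds<\infty$ and $\chi_s\neq0$ for a.e.\ $s\le r$. For $t\le r$ we have $W^*Q_t=\one_{[0,t]}W^*Q_r$, and so $C_t=\int_0^t\chi_s\otimes\chi_s\,ds$.

Conversely, assume the condition. Since $C_t$ increases, its derivative can be written $\chi_s\otimes\chi_s$, with $\chi_s\ne0$ measurable in $s$. Then
\[
\langle Q_sJ\varphi,Q_tJ\psi\rangle=\int_0^{s\wedge t}\langle\chi_u,\varphi\rangle\langle\chi_u,\psi\rangle\,du .
\]
The functions $\one_{[0,s]}\langle\chi_\cdot,\varphi\rangle$, $s\le t$, are total in $L^2[0,t]$, because any $g$ orthogonal to them satisfies $g(u)\chi_u=0$ a.e. Mapping them to $Q_sJ\varphi$ defines the required isometry $W$.
\end{proof}

\section{Sharpness of the conditions}

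We now show that $\gamma_n$ cannot be removed from (\ref{C}). Superscripts indicate the sequence to which an object belongs. Both constructions start from functions with disjoint supports.

\begin{Lemma}\label{disjoint}
Let $e=(e_j)$ be a sequence for which the sets $\{e_j\neq0\}$ are disjoint.

1) For a.e.\ $t$ with $e_j(t)\neq0$, we have
\[
k^e_t=\frac{e_j(t)}{\int_0^te_j^2}\,e_j\one_{[0,t]},\qquad\kappa^e(t)=\frac{e_j(t)^2}{\int_0^te_j^2},
\]
and $k^e_t=0$ if all $e_j(t)$ vanish. Moreover, $T^e(B)$ is an $e$-transform.

2) Let $f$ be a sequence with $M^f_t\subset M^e_t$ for all $t$ and $k^e_t\in M^f_t$ for a.e.\ $t$. Then $k^f=k^e$, $\kappa^f=\kappa^e$ and $R^f_t=N^f_t\ominus N^e_t$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{disjoint}]
1) The Gram matrices are diagonal. Hence $k^e_{n,t}$ equals the displayed kernel if $e_j(t)\ne0$ for some $j\le n$, and vanishes otherwise. In particular $\gamma^e_n$ increases with $n$. By (\ref{bound}) and (\ref{compare}) it is bounded in $L^1[0,t]$, so it is uniformly integrable, and Theorem \ref{existence} applies.

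2) For each $t$, $f_j\one_{[0,t]}$ is orthogonal to $N^e_t=V^eL^2[0,t]$. By (\ref{V}), $f_j(s)=\langle k^e_s,f_j\rangle$ a.e. By Lemma \ref{finite}, $k^f_{n,s}$ is then the projection of $k^e_s$ onto $M^f_{n,s}$. Since $k^e_s\in M^f_s$, it converges to $k^e_s$. Thus $k^f=k^e$ and $V^f=V^e$, which gives the other assertions.
\end{proof}

\begin{Theorem}\label{sharp}
Let $w$ be the function $\kappa$ of some sequence. Suppose that $w<\infty$ a.e.\ and that $w$ does not satisfy (\ref{L}). Then there are sequences $e$ and $f$, with $k^e=k^f$ and $\kappa^e=\kappa^f=w$, such that an $e$-transform exists and no $f$-transform exists.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
The measure $\nu=w\,dt$ is $\sigma$-finite and atomless, and it is infinite on every left neighbourhood of some $t_0>0$. Let $a=\sup\{t:\nu[0,t]=0\}$, so that $a<t_0$. If $t>a$, some member $p$ of the given sequence is not null on $[0,t]$. By (\ref{extremal}), $w\ge(\log\int_0^\cdot p^2)'$ wherever the integral is positive. Hence $\nu(a,t)=\infty$.

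We can therefore choose, one at a time, disjoint Borel subsets of $(a,t_0)$
\[
E_{j,i}\subset(a,a+1/i),\qquad F_j\subset(t_0-1/j,t_0),\qquad i,j\ge1,
\]
with $\nu(E_{j,i})=1$ and $\nu(F_j)=j$. Split the rest of $(a,\infty)$ into sets $D_2,D_4,\dots$ of finite $\nu$-measure, and let $D_j=\emptyset$ for odd $j$. Put
\[
A_j=D_j\cup F_j\cup\bigcup_iE_{j,i},\qquad\mu_j(t)=\exp\big(-\nu(A_j\cap(t,\infty))\big).
\]
The function $\mu_j$ is continuous, vanishes exactly on $[0,a]$ and increases to $1$. It is absolutely continuous, with $\mu_j'=w\one_{A_j}\mu_j$. The functions $e_j=(\mu_j')^{1/2}$ are thus orthonormal with disjoint supports. By Lemma \ref{disjoint}, $\kappa^e=w$ and an $e$-transform exists.

Let $f_j=e_j$ for even $j$, and $f_j=je_j-(j+2)e_{j+2}$ for odd $j$. If $t<t_0$, then $\int_0^t(je_j)^2\le j^2\exp(-j)$ for large $j$, so telescoping gives $M^f_t=M^e_t$. If $t>t_0$, then $k^e_t$ is a multiple of $e_j\one_{[0,t]}$ for an even $j$. Hence the second part of Lemma \ref{disjoint} applies. The nonzero function $\sum_{j\ \rm odd}e_j/j$ belongs to $M^e_{t_0}$ and is orthogonal to every $f_j$, so it lies in $R^f_{t_0}$. By Theorem \ref{existence}, there is no $f$-transform.
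\end{proof}

The next result identifies all possible defects and all possible chains $(N_t)$.

\begin{Theorem}\label{universal}
Let $(\cH_t)_{t\ge0}$ be an increasing right-continuous family of closed subspaces of a separable real Hilbert space $\cH$, with $\cH_0=\{0\}$ and with dense union. There is an isometry $U:\cH\to L^2(\R_+)$ with the following properties.

1) For some sequence $f$, we have $N^f_t=U\cH_t$ for all $t$.

2) For some sequence $f$, we have $\int_0^\infty\sqrt{\kappa^f}\,ds\le1$ and $R^f_t=U\cH_t$ for all $t$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\Pi$ be the spectral measure on $(0,\infty)$ for which $\Pi(0,t]$ is the projection onto $\cH_t$. Enumerate as $(a_l,b_l)$ the intervals with positive rational endpoints, and set
\[
S_l=\int\phi_l\,d\Pi,\qquad\phi_l(s)=\Big(\frac{2^{-l}\one_{s>b_l}}{\sum_m2^{-m}\one_{s>b_m}}\Big)^{1/2}.
\]
Then $\sum_lS_l^2$ is the identity and $\ker S_l=\cH_{b_l}$. Let $(x_i)$ be an orthonormal basis of $\cH$. Choose inductively disjoint nowhere dense compact sets $A_{l,i}\subset(a_l,b_l)$, of positive Lebesgue measure, with $2\sum|A_{l,i}|^{1/2}\le1$. Put $e_{l,i}=|A_{l,i}|^{-1/2}\one_{A_{l,i}}$ and
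\[
Ux=\sum_{l,i}\langle S_lx,x_i\rangle\,e_{l,i}.
\]
This is an isometry, and it has the following two properties.
\begin{itemize}
\item[(a)] If $x\in\cH_t$, then $Ux$ vanishes on $A_{l,i}$ whenever $b_l\ge t$. In particular $Ux\in L^2[0,t]$.
\item[(b)] If $Ux\perp e_{l,i}$ whenever $a_l\ge t$, then $x\in\cH_{b_l}$ for all such $l$. By right-continuity, $x\in\cH_t$.
\end{itemize}

1) Take $f$ total in $L^2(\R_+)\ominus U\cH$. Then $N^f_t=U\cH\cap L^2[0,t]$, which equals $U\cH_t$ by (a) and (b).

2) Let $E$ be the closed span of $e=(e_{l,i})$, and take $f$ total in $E\ominus U\cH$. A function $g\in L^2[0,t]$ belongs to $N^f_t$ if and only if its projection onto $E$ is of the form $Ux$. In that case $x\in\cH_t$ by (b), and $g-Ux\in N^e_t$ by (a). Therefore
\[
N^f_t=N^e_t\oplus U\cH_t .
\]
If $t\in A_{l,i}$, then $t<b_l$, so (a) shows that $k^e_t\perp U\cH_t$. Thus $k^e_t\in M^f_t$ for a.e.\ $t$. Lemma \ref{disjoint} now gives $R^f_t=U\cH_t$ and
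\[
\int_0^\infty\sqrt{\kappa^f}\,ds=\sum_{l,i}\int_{A_{l,i}}\frac{ds}{|A_{l,i}\cap[0,s]|^{1/2}}=2\sum_{l,i}|A_{l,i}|^{1/2}\le1 .\qedhere
\]
\end{proof}

\begin{Remark}
Take for $\cH_t$ the first chaos, up to time $t$, of a $(d-1)$-dimensional Brownian motion. We see that, even under (\ref{I}), $(\cN_t)$ can be the filtration of a Brownian motion of any dimension $d\le\infty$. Thus the uniform integrability in (\ref{C}) cannot be replaced by absolute continuity of the limits $t\mapsto\|Q_tg\|^2$.
\end{Remark}

\section{Connection to M\"untz spaces}

We return to powers, and first allow complex exponents, multiplicities and weights. Let $(\lambda_j)$ be complex numbers with ${\rm Re}\,\lambda_j>-1/2$, where $\lambda$ and $\bar\lambda$ occur equally often. Let $\mathcal P$ be the real span of the real and imaginary parts of the functions $s^\lambda(\log s)^m$, where $m\ge0$ is an integer smaller than the multiplicity of $\lambda$. Let $w$ be a real Borel function such that $w$ and $1/w$ are bounded on bounded intervals.

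\begin{Corollary}\label{complex}
If $\sum_j(1+2\,{\rm Re}\,\lambda_j)<\infty$, then every sequence $f$ in $w\mathcal P$ has a semimartingale $f$-transform. If the series diverges, then no sequence spanning $w\mathcal P$ has one.
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{complex}]
Take $n$ of the exponents, symmetric under conjugation, and let $\ff_n$ be a basis of the corresponding subspace of $\mathcal P$. Then $s\ff_n'(s)=L\ff_n(s)$ for a real matrix $L$ whose eigenvalues are these exponents. Hence $\ff_n(ts)=t^L\ff_n(s)$ and $\det m_n(t)=t^{n+2\,{\rm tr}L}\det m_n(1)$. Using (\ref{det}) and exhausting $\mathcal P$, we find that a sequence spanning $\mathcal P$ has
\[
\kappa(t)=t^{-1}\sum_j(1+2\,{\rm Re}\,\lambda_j).
\]
By (\ref{extremal}), multiplication by $w$ changes $\kappa$ by a factor which is bounded above and away from zero on bounded intervals, and passing to a subspace can only decrease $\kappa$. We conclude with Corollary \ref{left} and Theorem \ref{semi}.
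\end{proof}

\begin{Remark}
The exponents $-\frac12+j^{-2}\pm ij$ satisfy this condition, so the boundedness required in \cite{AW} is particular to real exponents. The series is the one in Frostman's criterion for the angular derivative of a Blaschke product. The full unweighted system is scale invariant, and can also be approached by the moving average methods of \cite{JY93} and \cite{Basse}.
\end{Remark}

For real exponents we obtain two further characterizations of the condition of Alili and Wu. We use the M\"untz--Sz\'asz theorem: for distinct reals $\lambda_j>-1/2$, the powers $s^{\lambda_j}$ are incomplete in $L^2[0,1]$ if and only if (\ref{MS}) holds, see \cite{BE}.

\begin{Theorem}\label{real}
Let $\lambda_j>-1/2$ be distinct reals and $p_j=\lambda_j+\frac12$. The following assertions are equivalent.
\begin{itemize}
\item[(1)] $\sum_jp_j<\infty$.
\item[(2)] There is a Brownian motion $Y$, not necessarily linear in $B$, which is a semimartingale and such that, for each $t$, $(Y_s,\ s\le t)$ is independent of $(\int_0^ts^{\lambda_j}dB_s,\ j\ge1)$.
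\item[(3)] Every sequence $f$ in ${\rm Span}\{s^{\lambda_j}\}$ has an $f$-transform, semimartingale or not.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{real}]
By Corollary \ref{complex}, (1) implies (2) and (3). Each of (2) and (3) forces the powers to be incomplete in $L^2[0,1]$, and hence implies (\ref{MS}). If (\ref{MS}) holds and (1) fails, the exponents are unbounded. Passing to a subsequence, it thus suffices to contradict (2) and (3) when $1<\lambda_j\to\infty$.

Assume (2). Write $Y=\int h\,dB+A$, with $h$ predictable, $|h|=1$ and $A$ of finite variation. By the theorems of Lebesgue and Fubini, we can fix $t>0$ such that $A$ is a.s.\ differentiable at $t$ and
\[
\delta^{-1}\int_{t-\delta}^t\E(h_s-h_t)^2\,ds\to0\quad\text{as }\delta\downarrow0 .
\]
Put $h^\delta=\E[h_t\,|\,\cF^B_{t-\delta}]$ and $\xi_\delta=\delta^{-1/2}(B_t-B_{t-\delta})$. Then $h^\delta\to h_t$ in $L^2$. By It\^o's isometry, $\delta^{-1/2}(Y_t-Y_{t-\delta})-h^\delta\xi_\delta\to0$ in probability. Consequently
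\begin{equation}\label{germ}
\delta^{-1/2}|Y_t-Y_{t-\delta}|-|\xi_\delta|\to0\quad\text{in probability}.
\end{equation}
Take $\delta_j=t/\lambda_j$, and let $\zeta_j$ be $\int_0^ts^{\lambda_j}dB_s$ divided by its standard deviation. Then
\[
\E[\xi_{\delta_j}\zeta_j]=\frac{\sqrt{\lambda_j(2\lambda_j+1)}}{\lambda_j+1}\Big(1-(1-1/\lambda_j)^{\lambda_j+1}\Big)\longrightarrow\varrho:=\sqrt2\,(1-e^{-1}).
\]
So $(\xi_{\delta_j},\zeta_j)$ converges in law to a pair $(\xi,\zeta)$ of jointly Gaussian standard variables with correlation $\varrho$. By (2) and (\ref{germ}), $|\xi|$ is independent of $\zeta$. This contradicts ${\rm Cov}(\xi^2,\zeta^2)=2\varrho^2>0$.

Assume (3). Let $e_j(s)=(1+\lambda_j)s^{\lambda_j}$ and $f_j=e_j-e_{j+1}$, and let $X$ be an $f$-transform. For $t<1$ we have $e_j\to0$ in $L^2[0,t]$, so $e_1\one_{[0,t]}\in M^f_t$ and $N^f_t\perp e_1$. Since $X$ is continuous in $L^2$, $N^f_1$ is the closure of $\bigcup_{t<1}N^f_t$, and hence $N^f_1\perp e_1$. But $\int_0^1e_j=1$ for all $j$. Thus $\one_{[0,1]}$ belongs to $N^f_1$ and is not orthogonal to $e_1$, a contradiction.
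\end{proof}

\begin{Remark}
With $\lambda_j=j^2$, the binomials in this proof are incomplete on every $[0,t]$ and have no $f$-transform. So the existence theorem of \cite{AW} does not extend even from monomials to binomials. For a general sequence, we do not know whether adaptedness to $(\cN_t)$ in Theorem \ref{semi} can be weakened to independence from $G_t$, as it can for real powers.
\end{Remark}

\begin{Example}
For $r>0$, let $t_j=1-j^{-r}$ and $e_j=(t_{j+1}-t_j)^{-1}\one_{(t_j,t_{j+1}]}$. Then $\kappa^e(t)=1/(t-t_j)$ on $(t_j,t_{j+1}]$, and on this interval
\[
dT^e(B)_t=dB_t-\frac{B_t-B_{t_j}}{t-t_j}\,dt .
\]
By Lemma \ref{disjoint}, this is an $e$-transform for every $r$. Since $\int_0^1\sqrt{\kappa^e}=2\sum_j(t_{j+1}-t_j)^{1/2}$, a semimartingale $e$-transform exists if and only if $r>1$.

Now let $f_j=e_j-e_{j+1}$. We have $M^f_t=M^e_t$ for $t<1$ and $k^e_t=0$ for $t\ge1$, so $f$ has the same kernel as $e$. However, $B_1$ is orthogonal to both $G^f_1$ and $H_1(T^f(B))$. Hence there is no $f$-transform for any $r$.
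\end{Example}

\end{document}
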